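\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{myexample}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Xb}{\overline{X}{}^{*}}
\newcommand{\one}{\mathbf{1}}

\title{Necessary and Sufficient Conditions for the\\ Bootstrap Strong Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X, X_1, X_2, \dots$ be independent, identically distributed random variables with finite mean
$\mu$. For each $n$, let $\Xb_n$ be the average of a fresh sample of size $m_n$ drawn with replacement
from $X_1,\dots,X_n$. We give a deterministic three-series test that is necessary and sufficient for
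$\Xb_n \to \mu$ almost surely. It applies to every nondegenerate integrable distribution and every
sequence $\{m_n\}$. For Efron's choice $m_n=n$, the strong law holds if and only if
$$E\left[ |X|\, \frac{\log (16+|X|)}{\log\log (16+|X|)} \right] < \infty .$$
We also determine all sequences $\{m_n\}$ for which a finite mean is enough. A nondecreasing sequence
has this property if and only if $\liminf m_n/(n\log n)>0$.
\end{abstract}

\noindent{\em Keywords:} Bootstrap mean; strong law of large numbers; $m$ out of $n$ bootstrap;
randomly weighted sums; heavy tails

\noindent{\em Mathematics Subject Classification:} Primary 60F15; Secondary 62G09, 60F10, 60G50

\section{Introduction}

Efron's bootstrap \cite{Efron} replaces an unknown distribution by the empirical distribution of the data
and then samples from the latter. The resample need not have the same size as the data set, and for
heavy-tailed data it is often taken to be smaller (see, e.g., \cite{BGZ}). One of the first questions about
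this procedure is whether the average of a resample converges almost surely to the population mean.

To be precise, let $X, X_1, X_2,\dots$ be independent, identically distributed (i.i.d.)\ real random
variables with finite mean $\mu$, and let $\{m_n\}$ be positive integers. For each $n$, draw
$X^*_{n,1},\dots,X^*_{n,m_n}$ uniformly and with replacement from $X_1,\dots,X_n$, independently for
different $n$. We say that the {\em bootstrap strong law} holds if
\begin{equation}\label{eq:SLLN}
\Xb_n = \frac{1}{m_n}\sum_{j=1}^{m_n} X^*_{n,j} \longrightarrow \mu \qquad \text{a.s.}
\end{equation}
The probability here refers jointly to the data and the resampling, so \eqref{eq:SLLN} is also called the
unconditional strong law. We write $M_n=\max_{i\le n}|X_i|$ and $x\wedge y=\min\{x,y\}$. For positive
sequences, $a_n\asymp b_n$ means that $a_n/b_n$ is eventually bounded away from zero and infinity.

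The study of \eqref{eq:SLLN} goes back to Athreya \cite{Athreya}. Sufficient conditions relating the
moments of $X$ to the growth of $m_n$ were developed by Cs\"org\H{o} \cite{Csorgo}, Mikosch
\cite{Mikosch}, Arenal-Guti\'errez, Matr\'an and Cuesta-Albertos \cite{AMC}, Hu and Taylor \cite{HT}, and
Li, Rosalsky and Ahmed \cite{LRA}, among others. A useful benchmark comes from Bernstein's inequality,
which gives \eqref{eq:SLLN} whenever
\begin{equation}\label{eq:Bernstein}
M_n \log n / m_n \longrightarrow 0 \qquad \text{a.s.}
\end{equation}
This covers $m_n=n$ when $E[|X|\log(1+|X|)]<\infty$, and $m_n\ge n^{1/p}\log n$ when $E|X|^p<\infty$,
$p\ge1$. Examples in \cite{AMC} show that the known growth requirements are not far from optimal.
Cs\"org\H{o} and Wu \cite{CW}, whose work is closest to ours, obtained necessary conditions for
\eqref{eq:SLLN} and further sufficient ones. They also gave moment characterizations of the stronger
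property that $\sum_n P(|\Xb_n-\mu|>\eps)<\infty$ for all $\eps>0$. The subject is surveyed by
Cs\"org\H{o} and Rosalsky \cite{CR}. As far as we know, the pairs consisting of a distribution and a
sequence $\{m_n\}$ for which \eqref{eq:SLLN} holds have not been characterized, even for $m_n=n$.

Our first result gives this characterization, with no regularity assumption on the distribution or on
$\{m_n\}$. It consists of three series, one for each way in which a resample can go wrong. The bounded
part of the data can have an ordinary large deviation, several large observations can be drawn together,
or one exceptional observation can be drawn repeatedly.

The following heuristic for the third mechanism shows why \eqref{eq:Bernstein} is not sharp. Let
$m_n=n$, and suppose that one of the first $n$ observations has size $n/k$. It changes $\Xb_n$ by a
constant if it is drawn about $k$ times, which has probability about $1/k!$. The observation is available
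in each of the next $n$ resamples, so such an event is to be expected when $k!\le n$. The critical size of
an observation is therefore $n\log\log n/\log n$, whereas \eqref{eq:Bernstein} requires $o(n/\log n)$.

Our second result makes this rigorous for every sequence such that $m_n/\log n$ is nondecreasing up to
constant factors. In that case the test reduces to a growth condition and one moment condition. Our third
result identifies all sequences, monotone or not, for which \eqref{eq:SLLN} holds under Kolmogorov's
condition $E|X|<\infty$ alone.

The results also apply to statistics built from averages. For instance, let $m_n=n$ and $E[X^2]<\infty$.
Applying Corollary~\ref{C.Moments} to $X$ and $X^2$ shows that the variance of the resample converges
a.s.\ to $\mathrm{Var}(X)$ exactly when $X^2\log(16+|X|)/\log\log(16+|X|)$ is integrable.

Section~\ref{S.Main} states the results. Sections~\ref{S.Upper} and \ref{S.Lower} contain matching upper
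and lower estimates for the deviation probabilities given the data, and Section~\ref{S.Proofs} deduces the
theorems from them.

\section{Main Results}\label{S.Main}

Unless stated otherwise, $X$ is integrable and not a.s.\ constant. Put $\Fb(x)=P(|X|\ge x)$, and fix a
positive integer $x_0$ with $E[|X|\one(|X|\ge x_0)]\le 1/8$. In particular, $x\Fb(x)\le 1/8$ for
$x\ge x_0$. The supremum of the empty set is taken to be zero.

\begin{mydef}
For $n\ge1$, $t>0$ and $y>0$, let
\begin{align*}
g_n(t) &= \sup\left\{ \big(x\Fb(x)\big)^{t/x} : \ x_0\le x\le t, \ \Fb(x)\ge 1/n \right\},\\
h_n(t,y) &= \left( 1\wedge\frac{y\wedge t}{n}\right)^{t/(y\wedge t)}, \qquad h_n(t,0)=0 .
\end{align*}
For $\eps>0$ and $y\ge0$, let
$$\Gamma_\eps(y)=\sum_{i=1}^\infty \min\left\{1, \ \sum_{n=i}^\infty h_n(\eps m_n,y)\right\}.$$
\end{mydef}

The function $h_n(t,y)$ is nondecreasing in $y$. Bounding the terms with $i<r$ by one, we also have
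\begin{equation}\label{eq:GammaBound}
\Gamma_\eps(y)\le r+\sum_{n\ge r} n\,h_n(\eps m_n,y), \qquad r>0 .
\end{equation}

\begin{thm}\label{T.General}
Let $\{m_n\}$ be any sequence of positive integers. The bootstrap strong law holds if and only if, for
every $\eps>0$,
$$\mathrm{(A)}\ \ \sum_{n=1}^\infty e^{-\eps m_n}<\infty, \qquad
\mathrm{(B)}\ \ \sum_{n=1}^\infty g_n(\eps m_n)<\infty, \qquad
\mathrm{(C)}\ \ E\big[\Gamma_\eps(|X|)\big]<\infty .$$
If it does not hold, then $P(\Xb_n\to\mu)=0$.
\end{thm}

{\bf Remark:} Independence between different resamples is not used in the proof of sufficiency. Thus
(A)--(C) are also necessary and sufficient for \eqref{eq:SLLN} to hold under every coupling of the
resamples that preserves their individual conditional distributions given the data.

\medskip

For regularly growing resample sizes, the test takes a simpler form.

\begin{thm}\label{T.Regular}
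Suppose $m_n\asymp a_n\log n$, where $\{a_n\}$ is positive and nondecreasing, and put
$$b_n=a_n\log\left(e+\frac{n}{a_n}\right).$$
The bootstrap strong law holds if and only if $a_n\to\infty$ and
\begin{equation}\label{eq:Regular}
\sum_{n=1}^\infty P(|X|\ge\gamma b_n)<\infty \qquad\text{for every }\gamma>0 .
\end{equation}
\end{thm}

\begin{cor}\label{C.Moments}
In each of the following cases, the stated condition is necessary and sufficient for the bootstrap strong
law.
\begin{enumerate}\renewcommand{\labelenumi}{\alph{enumi})}
\item For $m_n\asymp n(\log n)^\kappa$ with $\kappa<1$, which includes $m_n=n$,
$$E\left[|X|\,\frac{(\log(16+|X|))^{1-\kappa}}{\log\log(16+|X|)}\right]<\infty .$$
\item For $m_n\asymp n^{\beta}$ with $0<\beta<1$, \ $E\big[|X|^{1/\beta}\big]<\infty$.
\item For $m_n\asymp(\log n)^{\kappa}$ with $\kappa>1$, \
$E\big[\exp(s|X|^{1/\kappa})\big]<\infty$ for all $s>0$.
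\end{enumerate}
\end{cor}

{\bf Remark:} When $m_n=n$, integrability is itself necessary for $\Xb_n$ to have a finite limit. Indeed,
let $E|X|=\infty$. Almost surely there are infinitely many $n$ such that $|X_n|\ge n$ and at least half of
$|X_1|,\dots,|X_n|$ are at most $n/2$. For such $n$, two independent draws differ by at least $n/2$ with
conditional probability at least $1/(2n)$. By L\'evy's inequality for the largest of independent symmetric
summands, the means of two independent resamples then differ by at least $1/2$ with conditional
probability at least $(1-e^{-1/2})/2$. This rules out a finite limit, which by Kolmogorov's zero--one law
would be constant given the data.

\medskip

The next example shows that (B) cannot be dropped from Theorem~\ref{T.General}, even when $\{m_n\}$ is
nondecreasing.

\begin{myexample}
Let $y_1=2$ and $y_{j+1}=y_j^{\,j+3}$. Let $P(X=y_j)=y_j^{-2}$, with the remaining mass at zero. Put
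$m_1=1$ and $m_n=jy_j$ for $y_j\le n<y_{j+1}$. Then (A) holds, since
$\sum_j y_{j+1}e^{-\eps jy_j}<\infty$. Each $\Gamma_\eps(y_j)$ is finite because $m_n\to\infty$. For
$\eps j\ge3$, \eqref{eq:GammaBound} gives
$$\Gamma_\eps(y_j)\le 2y_j+\sum_{n\ge 2y_j} n\,(y_j/n)^{\eps j}\le 2y_j+8y_j^2\,2^{-\eps j},$$
so (C) holds. However, for large $j$ we have $g_n(m_n)\ge y_j^{-j}$ whenever
$y_j^2\le n<y_j^{\,j+3}$, so (B) fails.
\end{myexample}

The last theorem describes the resample sizes that require nothing beyond a finite mean.

\begin{thm}\label{T.Universal}
The bootstrap strong law holds for every integrable $X$ if and only if, for some $C>0$,
\begin{equation}\label{eq:Universal}
\sup_{x\ge1}\ \sum_{n:\ x\le n\wedge m_n<2x} e^{-Cm_n/n}<\infty .
\end{equation}
If $\{m_n\}$ is nondecreasing, this is equivalent to $\liminf_{n\to\infty} m_n/(n\log n)>0$.
\end{thm}

\section{The upper bound}\label{S.Upper}

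We first fix the notation for the proofs. Let $P^*$ and $E^*$ denote conditional probability and
expectation given $X_1,X_2,\dots$. For a tail function $H$, let
$$Q(H;a,t)=\sup_{a\le x\le t}\big(xH(x)\big)^{t/x}.$$
We will work with the following functions of the data:
\begin{align*}
p_n(\eps)&=P^*\big(|\Xb_n-\mu|>\eps\big), &
\Fb_n(x)&=\frac1n\#\{i\le n:|X_i|\ge x\},\\
Q_n(t)&=Q(\Fb_n;x_0,t), &
R_n(t)&=\sum_{i=1}^n h_n(t,|X_i|).
\end{align*}
The plan is to compare $p_n$ with $Q_n$, and then $Q_n$ with $g_n+R_n$, in both directions.

Let $\Omega_0$ be the event on which the following three properties hold:
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $M_n/n\to0$;
\item the empirical distribution functions of the data converge uniformly to that of $X$;
\item $n^{-1}\sum_{i\le n}f(X_i)\to E[f(X)]$ whenever $f(x)$ is one of $x$, $\,x\wedge a$,
$\,(-x)\wedge a$, $\,x\one(|x|<a)$ or $|x|\one(|x|\ge a)$, with $a$ a positive integer.
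\end{enumerate}
Then $P(\Omega_0)=1$. On $\Omega_0$, the choice of $x_0$ gives, for all large $n$,
\begin{equation}\label{eq:Quarter}
x\Fb_n(x)\le 1/4 \qquad\text{for all } x\ge x_0 .
\end{equation}
Here and below, how large $n$ must be may depend on the data. When \eqref{eq:Quarter} holds,
\begin{equation}\label{eq:Monotone}
Q_n(t)\le (t/s)\,Q_n(s), \qquad x_0\le s\le t .
\end{equation}
Indeed, $(x\Fb_n(x))^{t/x}$ is at most $(x\Fb_n(x))^{s/x}$ if $x\le s$, and at most $t\Fb_n(s)$ if
$s<x\le t$.

The first lemma concerns a fixed distribution. Its proof uses the truncation method of Fuk and Nagaev
\cite{FN}: the largest summands are removed by a union bound, and the others are controlled by an
exponential moment. We will apply it conditionally, as is done for randomly weighted sums in \cite{OC}.
General two-sided estimates for sums of independent variables can be found in \cite{Latala,HMS}; we prove
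directly the forms that we need.

\begin{lem}\label{L.Truncation}
Let $Y,Y_1,\dots,Y_m$ be i.i.d.\ and nonnegative, with $H(x)=P(Y\ge x)$. Let $0<\eps\le1$ and $a\ge1$.
Suppose that $E[Y\one(Y\ge a)]\le\eps^2/16$ and that $t=\eps m/16\ge a$. Then
$$P\left(\sum_{j=1}^m Y_j\one(Y_j\ge a)>\eps m\right)\le\frac{17}{\eps}\,Q(H;a,t).$$
\end{lem}

\begin{proof}
We may assume $H(a)>0$. Since $xH(x)\le1/16$ for $x\ge a$, we can write $Q(H;a,t)=e^{-\theta t}$ with
$0<\theta<\infty$. Then $xH(x)\le e^{-\theta x}$ for $a\le x\le t$. In particular,
\begin{equation}\label{eq:BigJump}
P\left(\max_{j\le m}Y_j\ge t\right)\le mH(t)\le\frac{16}{\eps}\,e^{-\theta t}.
\end{equation}

Let $V=Y\one(a\le Y<t)$, and define $V_j$ in the same way from $Y_j$. For every $z>0$,
$$P(V\ge z)\le e^{-\theta z}/z .$$
This is immediate for $z\ge a$, and for $z<a$ it follows from $P(V\ge z)\le H(a)$. Put $z_k=2^k/\theta$.
Splitting according to whether $V<z_0$ or $z_k\le V<2z_k$ for some $k\ge0$, we get
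$$E\big[Ve^{\theta V/4}\big]\le e^{1/4}E[V]+\sum_{k\ge0}2z_ke^{\theta z_k/2}P(V\ge z_k)
\le\frac{e^{1/4}}{16}+2\sum_{k\ge0}e^{-2^{k-1}}\le4 .$$
Now let $s=\theta/8$. The inequality $e^u-1\le ue^u$ and the Cauchy--Schwarz inequality give
$$E[e^{sV}]-1\le sE[Ve^{sV}]\le s\,(E[V])^{1/2}\big(E[Ve^{2sV}]\big)^{1/2}\le s\eps/2 .$$
Therefore
$$P\left(\sum_{j=1}^mV_j>\eps m\right)\le e^{-s\eps m}e^{s\eps m/2}=e^{-\theta t}.$$
Adding \eqref{eq:BigJump} proves the lemma.
\end{proof}

\begin{prop}\label{P.Upper}
Suppose $m_n\to\infty$ and $0<\eps\le1$. There is a constant $c>0$ such that, on $\Omega_0$ and for all
large $n$,
$$p_n(3\eps)\le2e^{-cm_n}+\frac{17}{\eps}\,Q_n(\eps m_n/16).$$
\end{prop}

\begin{proof}
Choose an integer $a\ge x_0$ with $E[|X|\one(|X|\ge a)]<\eps^2/16$. For large $n$, the same inequality
holds for the conditional distribution of $X^*_{n,1}$, and the conditional mean of
$X^*_{n,1}\one(|X^*_{n,1}|<a)$ is within $\eps$ of $\mu$. By Hoeffding's inequality, the average of the
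variables $X^*_{n,j}\one(|X^*_{n,j}|<a)$ differs from its conditional mean by more than $\eps$ with
$P^*$-probability at most $2\exp(-\eps^2m_n/(2a^2))$. For the rest of $\Xb_n$, apply
Lemma~\ref{L.Truncation} under $P^*$ with $Y_j=|X^*_{n,j}|$, and use $Q(\Fb_n;a,t)\le Q_n(t)$.
\end{proof}

We next remove the empirical tail from this bound. The following lemma shows that integrability alone
limits how much the large observations can cluster, at all levels and sample sizes at once. Put
$$u_j=2^j\Fb(2^j), \qquad\text{so that}\qquad \sum_{j\ge0}u_j\le2E|X|<\infty .$$

\begin{lem}\label{L.Cluster}
Almost surely there is a finite $j_0$ such that, for all $j\ge j_0$, $n\ge2^j$ and
$2^j\le x<2^{j+1}$,
$$x\Fb_n(x)\le4u_j+4(2^j/n)^{1/4}.$$
\end{lem}

\begin{proof}
For $j,l\ge0$, the count $N_{j,l}=\#\{i\le2^{j+l}:|X_i|\ge2^j\}$ is binomial with mean $2^lu_j$. By
Chebyshev's inequality,
$$P\big(N_{j,l}>2^lu_j+2^{3l/4}\big)\le u_j2^{-l/2}.$$
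The right side is summable over $(j,l)$. Hence, almost surely, $2^{-l}N_{j,l}\le u_j+2^{-l/4}$ for all
large $j$ and all $l\ge0$. Given $n\ge2^j$, choose $l\ge0$ with $2^{j+l-1}<n\le2^{j+l}$. Then
$x\Fb_n(x)\le4\cdot2^{-l}N_{j,l}$ and $2^{-l}\le2^j/n$.
\end{proof}

\begin{prop}\label{P.Empirical}
Almost surely there is a finite $x_1>0$ such that, for all large $n$ and all $t>0$,
$$Q_n(t)\le4^{-t/x_1}+g_n(t/4)+8R_n(t/8).$$
\end{prop}

\begin{proof}
Choose $j_1\ge j_0$ such that $x_1=2^{j_1}\ge x_0$ and $u_j\le1/64$ for all $j\ge j_1$. Take $n$ so large
that \eqref{eq:Quarter} holds and $M_n\le8^{-8}n$. Fix $x\in[x_0,t]$ and put $q=(x\Fb_n(x))^{t/x}$. We may
assume $x\le M_n$, since otherwise $q=0$.

{\bf Case 1:} $x<x_1$. By \eqref{eq:Quarter}, $q\le4^{-t/x_1}$.

{\bf Case 2:} $x>t/8$. Then $t/8\le n$, so $h_n(t/8,y)=t/(8n)$ for every $y\ge t/8$. It follows that
$$q\le x\Fb_n(x)\le t\Fb_n(t/8)\le8R_n(t/8).$$

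{\bf Case 3:} $x_1\le x\le t/8$. Choose $j$ with $2^j\le x<2^{j+1}$. Then $j\ge j_1$ and $n\ge2^j$, so
Lemma~\ref{L.Cluster} applies. Suppose first that $u_j\ge(2^j/n)^{1/4}$. Then $u_j\ge2^j/n$, which means
that $\Fb(2^j)\ge1/n$. Moreover, $x\Fb_n(x)\le8u_j\le u_j^{1/2}$. Hence
$$q\le u_j^{t/(2x)}\le u_j^{(t/4)/2^j}\le g_n(t/4).$$
If instead $u_j<(2^j/n)^{1/4}$, then $x\Fb_n(x)\le8(x/n)^{1/4}\le(x/n)^{1/8}$, and
$$q\le(x/n)^{t/(8x)}=h_n(t/8,x)\le h_n(t/8,M_n)\le R_n(t/8).$$
Taking the supremum over $x$ completes the proof.
\end{proof}

\section{The lower bound}\label{S.Lower}

We now reverse both comparisons. Lemmas~\ref{L.Bulk} and \ref{L.Lower} bound $p_n$ from below, and
Lemmas~\ref{L.Typical} and \ref{L.Extreme} bound $Q_n$ from below. We begin with the standard weak law
for the bootstrap (see, e.g., \cite{CR}), in the form that we need.

\begin{lem}\label{L.Weak}
Let $f(x)$ be $x$, $\,x\wedge a$ or $(-x)\wedge a$, with $a$ a positive integer. Let $\ell_n\le m_n$ be
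integers with $\ell_n\to\infty$. Then, on $\Omega_0$,
$$E^*\left|\frac1{\ell_n}\sum_{j=1}^{\ell_n}f(X^*_{n,j})-E[f(X)]\right|\longrightarrow0 .$$
\end{lem}

\begin{proof}
We have $|f(x)|\le|x|$. Split each summand according to whether $|X^*_{n,j}|<b$, where $b$ is a positive
integer, and use the variance of the bounded part. The expectation is then at most
$$\frac{b}{\sqrt{\ell_n}}+2E^*\big[|X^*_{n,1}|\one(|X^*_{n,1}|\ge b)\big]
+\big|E^*[f(X^*_{n,1})]-E[f(X)]\big| .$$
Let $n\to\infty$ and then $b\to\infty$.
\end{proof}

\begin{lem}\label{L.Bulk}
Suppose that at some point of $\Omega_0$ we have $\sum_np_n(\eps)<\infty$ for all $\eps>0$. Then
{\rm(A)} holds for all $\eps>0$.
\end{lem}

\begin{proof}
As $X$ is not constant, there is $b>\mu$ with $\tau=P(X\ge b)/2>0$. For large $n$ we have
$P^*(X^*_{n,1}\ge b)\ge\tau$, so $p_n((b-\mu)/2)\ge\tau^{m_n}$. This forces $m_n\to\infty$.

Fix $0<\gamma<1/2$, and put $k_n=\lceil\gamma m_n\rceil$ and $\eps=\gamma(b-\mu)/3$. Consider the event
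that the last $k_n$ draws are all at least $b$ and the other $m_n-k_n$ draws have average at least
$\mu-\eps$. On this event $\Xb_n-\mu\ge2\eps$. By independence and Lemma~\ref{L.Weak},
$$p_n(\eps)\ge\tfrac12\,\tau^{\gamma m_n+1}$$
for large $n$. Since $\gamma$ can be arbitrarily small, (A) follows.
\end{proof}

The next proof uses Harris's inequality \cite{Harris}: two events that are increasing in each of finitely
many independent real random variables are nonnegatively correlated. It allows us to force large draws of
one sign without having to control cancellation separately.

\begin{lem}\label{L.Lower}
Suppose $m_n\to\infty$ and $0<\eps\le1/96$. There is a constant $c>0$ such that, on $\Omega_0$ and for all
large $n$,
$$Q_n(12\eps m_n)\le2p_n(\eps)+e^{-cm_n}.$$
\end{lem}

\begin{proof}
Choose an integer $a\ge x_0$ with $E[X\wedge a]\ge\mu-\eps/2$ and $E[(-X)\wedge a]\ge-\mu-\eps/2$. Write
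$m=m_n$ and $t=12\eps m$. By Lemma~\ref{L.Weak}, for large $n$ each of the two events
$$D_\pm=\left\{\sum_{j=1}^m(\pm X^*_{n,j})\wedge a\ge m(\pm\mu-\eps)\right\}$$
has $P^*$-probability at least $1/2$. We also assume that \eqref{eq:Quarter} holds.

Fix $x\in[x_0,t]$ and put $v=x\Fb_n(x)\le1/4$. If $x<2a$, then $v^{t/x}\le4^{-t/(2a)}=e^{-cm}$, with
$c=(6\eps/a)\log4$. It remains to show that $v^{t/x}\le2p_n(\eps)$ when $x\ge2a$.

One of the events $\{X^*_{n,1}\ge x\}$ and $\{-X^*_{n,1}\ge x\}$ has $P^*$-probability at least
$\Fb_n(x)/2$. The two cases are symmetric, so assume it is the first. Let $k=\lfloor t/x\rfloor$, so that
$t/(2x)\le k\le t/x\le m$. The $m$ draws contain $k$ disjoint groups, each of size
$$\lfloor m/k\rfloor\ge\frac{m}{2k}\ge\frac{x}{24\eps}\ge4x .$$
Each group contains a draw of value at least $x$ with $P^*$-probability at least $1-e^{-2v}\ge v$. Let $G$
be the event that at least $k$ draws have value at least $x$. Then $P^*(G)\ge v^k\ge v^{t/x}$.

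Both $G$ and $D_+$ are increasing in the draws, so $P^*(G\cap D_+)\ge v^{t/x}/2$. On $G\cap D_+$,
$$\sum_{j=1}^mX^*_{n,j}\ge\sum_{j=1}^m(X^*_{n,j}\wedge a)+k(x-a)\ge m(\mu-\eps)+\frac t4=m(\mu+2\eps).$$
Hence $p_n(\eps)\ge v^{t/x}/2$.
\end{proof}

\begin{lem}\label{L.Typical}
For all $n\ge1$ and $t\ge2x_0$, we have $P\big(g_n(t)\le8Q_n(t/2)\big)\ge1/8$.
\end{lem}

\begin{proof}
We may assume $g_n(t)>0$. Choose $x\in[x_0,t]$ with $\Fb(x)\ge1/n$ such that $u=x\Fb(x)$ satisfies
$u^{t/x}\ge g_n(t)/2$. The variable $n\Fb_n(x)$ is binomial with mean $\lambda\ge1$. By the
Paley--Zygmund inequality, the event $\{\Fb_n(x)\ge\Fb(x)/2\}$ has probability at least
$\lambda^2/(4(\lambda^2+\lambda))\ge1/8$.

Work on this event. If $x\le t/2$, then $x\Fb_n(x)\ge u/2\ge u^2$, and so $Q_n(t/2)\ge u^{t/x}$. If
$x>t/2$, then $u^{t/x}\le u\le2t\Fb_n(t/2)\le4Q_n(t/2)$. In either case $g_n(t)\le8Q_n(t/2)$.
\end{proof}

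\begin{lem}\label{L.Extreme}
Suppose that \eqref{eq:Quarter} holds, $n\ge2x_0$ and $t\ge8x_0$. Then
$$R_n(t)\le9Q_n(t/8)+16x_0^4\,n^{-3}.$$
\end{lem}

\begin{proof}
Put $s=t/8$. We group the terms of $R_n(t)$ according to the size of $|X_i|$. Since $h_n(t,y)\le t/n$, the
terms with $|X_i|\ge s$ contribute at most $t\Fb_n(s)\le8Q_n(s)$.

Next let $x=2^{-l}s$, where $l\ge1$ and $x\ge x_0$, and put $v=x\Fb_n(x)\le1/4$. Suppose that $r\ge1$ of
the values $|X_1|,\dots,|X_n|$ lie in $[x,2x)$. Then $xr/n\le v$. Since $t/(2x)\ge1$ and
$2v\le v^{1/2}$, these terms contribute at most
$$r\left(\frac{2x}{n}\right)^{t/(2x)}\le\left(\frac{2xr}{n}\right)^{t/(2x)}\le(2v)^{4s/x}\le v^{2s/x}
\le4^{-2^l}Q_n(s).$$
The sum of these bounds over $l\ge1$ is at most $Q_n(s)$.

All remaining terms have $|X_i|<2x_0$. Together they contribute at most
$n(2x_0/n)^{t/(2x_0)}\le n(2x_0/n)^4$.
\end{proof}

\section{Proofs of the main theorems}\label{S.Proofs}

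We first express (C) in terms of the data.

\begin{lem}\label{L.Series}
Fix $\eps>0$. The series $\sum_nR_n(\eps m_n)$ converges a.s.\ if {\rm(C)} holds, and diverges a.s.\
otherwise.
\end{lem}

\begin{proof}
The series equals $\sum_i\xi_i$, where the variables $\xi_i=\sum_{n\ge i}h_n(\eps m_n,|X_i|)$ are
independent and take values in $[0,\infty]$. Moreover, $\sum_iE[1\wedge\xi_i]=E[\Gamma_\eps(|X|)]$. By
Kolmogorov's three-series theorem and zero--one law, $\sum_i(1\wedge\xi_i)$ converges a.s.\ if (C) holds
and diverges a.s.\ otherwise.

It remains to note that $P(\xi_i=\infty)$ does not depend on $i$, because $h_n\le1$. Under (C) this
probability must be zero, and then $\sum_i\xi_i$ converges together with $\sum_i(1\wedge\xi_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.General}]
Let $D$ be the event that $\sum_np_n(\eps)<\infty$ for all $\eps>0$. The $\Xb_n$ are independent given the
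data, so the two Borel--Cantelli lemmas give $P^*(\Xb_n\to\mu)=\one(D)$. A finite permutation of the data
changes $p_n$ for only finitely many $n$. By the Hewitt--Savage zero--one law, $P(D)$ is zero or one. It is
therefore enough to prove that $P(D)=1$ if and only if (A)--(C) hold for all $\eps>0$.

Suppose that (A)--(C) hold for all $\eps>0$. By (A), $m_n\to\infty$. Proposition~\ref{P.Empirical} and
Lemma~\ref{L.Series} give
\begin{equation}\label{eq:Qseries}
\sum_{n=1}^\infty Q_n(\eps m_n)<\infty\quad\text{a.s., for every }\eps>0 .
\end{equation}
Proposition~\ref{P.Upper}, applied with $\eps=1/k$ for $k=1,2,\dots$, then shows that $P(D)=1$.

Conversely, suppose $P(D)=1$. Lemma~\ref{L.Bulk} gives (A), so $m_n\to\infty$. Lemma~\ref{L.Lower} gives
the convergence in \eqref{eq:Qseries} for $\eps\le1/8$, and \eqref{eq:Monotone} extends it to all
$\eps>0$. Condition (C) now follows from Lemmas~\ref{L.Extreme} and \ref{L.Series}.

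To prove (B), fix $\eps>0$ and put $W=\sum_nQ_n(\eps m_n/2)$. Choose $L<\infty$ with
$P(W\le L)\ge15/16$, and choose $n_0$ such that $\eps m_n\ge2x_0$ for $n\ge n_0$. For each such $n$,
Lemma~\ref{L.Typical} shows that the event
$$\{W\le L\}\cap\{g_n(\eps m_n)\le8Q_n(\eps m_n/2)\}$$
has probability at least $1/16$. Consequently,
$$L\ge E[W\one(W\le L)]\ge\frac1{128}\sum_{n\ge n_0}g_n(\eps m_n),$$
and (B) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Regular}]
Choose $c_1,c_2>0$ such that $c_1a_n\log n\le m_n\le c_2a_n\log n$ for $n\ge2$. Since $\{a_n\}$ is
monotone, (A) holds for all $\eps>0$ if and only if $a_n\to\infty$. We assume this from now on. The
function $a\log(e+n/a)$ increases in both $a$ and $n$. Hence $b_n$ and $d_n=b_n\wedge n$ are nondecreasing
and tend to infinity.

{\bf Sufficiency.} We first show that, for $0<\delta\le1/3$,
\begin{equation}\label{eq:Inverse}
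0<y\le\delta d_n\quad\Longrightarrow\quad y\le3\delta a_n\log(n/y).
\end{equation}
Put $v=y/a_n$ and $r=n/y\ge3$. Then
$$v\le\delta\log(e+rv)\le\delta(\log r+1+v)\le2\delta\log r+v/3,$$
which gives \eqref{eq:Inverse}.

Assume \eqref{eq:Regular}. Together with $E|X|<\infty$, it implies that $\sum_n\Fb(\delta d_n)<\infty$ for
every $\delta>0$. By monotonicity, $n\Fb(\delta d_n)\to0$ and $M_n/d_n\to0$ a.s. Fix $\eps>0$ and take
$\delta=\min\{1/3,\eps c_1/9\}$.

Let $n$ be large and $0<y\le\delta d_n$. Then $y\le\eps m_n$. This follows from \eqref{eq:Inverse} if
$y\ge1$, and from $m_n\to\infty$ if $y<1$. Using \eqref{eq:Inverse} again,
$$h_n(\eps m_n,y)=\exp\left(-\frac{\eps m_n}{y}\log\frac ny\right)
\le\exp\left(-\frac{\eps m_n}{3\delta a_n}\right)\le n^{-3}.$$
Thus, almost surely, $R_n(\eps m_n)\le n^{-2}$ for all large $n$. By Lemma~\ref{L.Series}, (C) holds.

For (B), let $k=k(x)$ be the least index with $x\le\delta d_k$. There is a constant $x_2$ such that
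$\Fb(x)\le\Fb(\delta d_{k-1})\le1/k$ for all $x\ge x_2$. If $x\ge x_2$ and $\Fb(x)\ge1/n$, then $k\le n$.
Applying \eqref{eq:Inverse} at the index $k$ gives
$$x\le3\delta a_k\log(k/x)\le3\delta a_n\log\frac1{x\Fb(x)} .$$
So $(x\Fb(x))^{\eps m_n/x}\le n^{-3}$ for these $x$. It follows that
$g_n(\eps m_n)\le8^{-\eps m_n/x_2}+n^{-3}$, which is summable.

{\bf Necessity.} Suppose that the series in \eqref{eq:Regular} diverges for some $\gamma$, which we may
take to be at most one. By monotonicity, $\sum_i\Fb(\gamma b_{2i})=\infty$. Hence, almost surely, there are
infinitely many $i\ge2$ with $\gamma b_{2i}\le|X_i|\le i$. Fix such an $i$, and put $N=2i$ and
$y=\gamma b_N$. Since $y\ge\gamma a_N$,
$$\log(N/y)\le\log(1/\gamma)+\log(N/a_N)\le\log(e/\gamma)\,b_N/a_N .$$
Choose $0<\eps\le1$ with $\eps c_2\log(e/\gamma)\le\gamma$, and let $i\le n\le N$. If $\eps m_n\le y$, then
$h_n(\eps m_n,y)=\eps m_n/n\ge\eps/N$. Otherwise,
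$$h_n(\eps m_n,y)\ge\exp\left(-\frac{\eps c_2a_N\log N}{y}\log\frac Ny\right)\ge\frac1N .$$
Therefore $\sum_{n\ge i}h_n(\eps m_n,|X_i|)\ge\eps/2$ for infinitely many $i$. The series
$\sum_nR_n(\eps m_n)$ thus diverges a.s., and (C) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C.Moments}]
In each case $m_n/\log n$ is of the same order as a nondecreasing sequence tending to infinity. The
corresponding $b_n$ is of order $n(\log n)^{\kappa-1}\log\log n$ in (a), $n^\beta$ in (b), and
$(\log n)^\kappa$ in (c). The series in \eqref{eq:Regular} is the expectation of
$\#\{n:b_n\le|X|/\gamma\}$. As $x\to\infty$, the count $\#\{n:b_n\le x\}$ is of order
$x(\log x)^{1-\kappa}/\log\log x$ in (a) and of order $x^{1/\beta}$ in (b). In (c) its logarithm is of
order $x^{1/\kappa}$. The three statements follow from Theorem~\ref{T.Regular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Universal}]
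Constant $X$ needs no argument. Put $k_n=n\wedge m_n$ and $\rho_n=m_n/k_n=\max\{1,m_n/n\}$. Since
$\rho_n-1\le m_n/n\le\rho_n$, we may replace $m_n/n$ by $\rho_n$ in \eqref{eq:Universal}.

{\bf Sufficiency.} We may assume $C\ge1$. Put $w_n=e^{-C\rho_n}$, and let $K$ bound the sum of the $w_n$
over every range $x\le k_n<2x$, $x>0$. Summing over dyadic ranges gives, for every $z>0$,
\begin{equation}\label{eq:Dyadic}
\sum_{n:\ k_n\ge z}w_n2^{-k_n/(2z)}\le2K, \qquad \sum_{n:\ k_n<z}w_nk_n\le2Kz .
\end{equation}
Also $k_n\to\infty$, because each $n$ satisfies either $k_n=n$ or $w_n=e^{-C}$. For $s\ge1$ we have
$s\rho_n\ge1+(s-1)+(\rho_n-1)$, and hence
\begin{equation}\label{eq:Power}
u^{s\rho_n}\le2e^Cw_n\,u\,2^{-s}, \qquad 0\le u\le e^{-C},\ s\ge1 .
\end{equation}
We now fix $\eps>0$ and check the three conditions.

For (A), apply \eqref{eq:Power} with $u=e^{-C}$ and $s=\eps k_n/C$. For large $n$ this gives
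$e^{-\eps m_n}\le2w_n2^{-\eps k_n/C}$, which is summable by \eqref{eq:Dyadic}.

For (B), choose $x_2\ge x_0$ such that $x\Fb(x)\le\eps\wedge e^{-C}$ for $x\ge x_2$. The levels $x<x_2$
contribute at most $8^{-\eps m_n/x_2}$ to $g_n(\eps m_n)$, and this is summable by (A). Let
$x_2\le x\le\eps m_n$ with $\Fb(x)\ge1/n$. Then $x\le nx\Fb(x)\le\eps n$, so $x\le\eps k_n$. If
$2^j\le x<2^{j+1}$, then $x\Fb(x)\le2u_j$, and \eqref{eq:Power} gives
$$\big(x\Fb(x)\big)^{\eps m_n/x}\le4e^Cu_j\,w_n2^{-\eps k_n/2^{j+1}}\one(k_n\ge2^j/\eps).$$
By \eqref{eq:Dyadic}, the sum of the right side over $n$ and $j$ is at most $8e^CK\sum_ju_j<\infty$.

For (C), let $y>0$ and $n\ge Ly$, where $L=\max\{e^C,1/\eps\}$. Put $z_n=y\wedge\eps m_n$. Then
$z_n=y\wedge\eps k_n$ and $z_n/n\le e^{-C}$, so \eqref{eq:Power} gives
$$n\,h_n(\eps m_n,y)\le2e^Cw_nz_n2^{-\eps k_n/z_n}.$$
Sum separately over $k_n<y/\eps$ and $k_n\ge y/\eps$, using \eqref{eq:Dyadic}. By \eqref{eq:GammaBound} we
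obtain $\Gamma_\eps(y)\le(L+8e^CK)y$. So (C) follows from $E|X|<\infty$.

{\bf Necessity.} Suppose that \eqref{eq:Universal} fails for every $C$. If (A) fails for some $\eps$, then
no nondegenerate $X$ obeys the strong law. We may therefore assume (A), so that $k_n\to\infty$. We claim
that for every integer $L\ge2$ there is $y\ge1$ with
\begin{equation}\label{eq:Claim}
\Gamma_1(y)\ge Ly/2 .
\end{equation}
Take $C=4L\log L$. Since $k_n\to\infty$, the sums in \eqref{eq:Universal} are bounded for $x$ in bounded
sets. Hence there is $x\ge L$ such that the set $I=\{n:x\le k_n<2x\}$ satisfies
$\sum_{n\in I}e^{-C\rho_n}\ge L+1$.

{\bf Case 1:} $I$ contains a set $J$ of $L$ indices, all greater than $Lx$. Put $y=2x$. For $n\in J$ we
have $m_n=k_n<y$, so $h_n(m_n,y)=m_n/n\ge x/n$. Since $\sum_{n\in J}x/n\le1$,
$$\Gamma_1(y)\ge\sum_{i\ge1}\ \sum_{n\in J,\ n\ge i}\frac xn=Lx=Ly/2 .$$

{\bf Case 2:} There is no such set. Then $\sum_{n\in I,\,n\le Lx}e^{-C\rho_n}\ge1$. Put $y=x/L$. The
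indices in this sum satisfy $n\ge x$, $\,y\le m_n$, $\,y/n\ge L^{-2}$ and $m_n/y\le2L\rho_n$. Therefore
$h_n(m_n,y)\ge L^{-4L\rho_n}=e^{-C\rho_n}$ for each of them. Every $i\le x$ thus contributes one to
$\Gamma_1(y)$, and $\Gamma_1(y)\ge\lfloor x\rfloor\ge Ly/2$.

This proves \eqref{eq:Claim}. For $j\ge2$, let $y_j$ be the point obtained with $L=2^j$. Let the
distribution of $X$ be the sum of the masses $2^{-j}/y_j$ placed at the points $y_j$, with the remaining
mass at zero. Then $X$ is nondegenerate and $E|X|=1/2$, but $E[\Gamma_1(|X|)]\ge\sum_{j\ge2}1/2=\infty$.
By Theorem~\ref{T.General}, the strong law fails for $X$.

{\bf Nondecreasing sizes.} If $m_n\ge cn\log n$ for large $n$, then \eqref{eq:Universal} holds with
$C=1/c$. Conversely, suppose that $\{m_n\}$ is nondecreasing and that the supremum in
\eqref{eq:Universal} equals $K<\infty$. For $N/2\le n\le N$ we have $m_n/n\le2m_N/N$, and the
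corresponding values $k_n$ lie in at most $1+\log_2N$ dyadic ranges. Therefore
$$\frac N2\,e^{-2Cm_N/N}\le K(1+\log_2N),$$
which gives $\liminf_{N\to\infty}m_N/(N\log N)\ge1/(2C)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMC} E.~Arenal-Guti\'errez, C.~Matr\'an and J.~A.~Cuesta-Albertos.
On the unconditional strong law of large numbers for the bootstrap mean.
{\em Statist. Probab. Lett.} 27 (1996), 49--60.

\bibitem{Athreya} K.~B.~Athreya. Strong law for the bootstrap.
{\em Statist. Probab. Lett.} 1 (1983), 147--150.

\bibitem{BGZ} P.~J.~Bickel, F.~G\"otze and W.~R.~van Zwet.
Resampling fewer than $n$ observations: gains, losses, and remedies for losses.
{\em Statist. Sinica} 7 (1997), 1--31.

\bibitem{Csorgo} S.~Cs\"org\H{o}. On the law of large numbers for the bootstrap mean.
{\em Statist. Probab. Lett.} 14 (1992), 1--7.

\bibitem{CR} S.~Cs\"org\H{o} and A.~Rosalsky. A survey of limit laws for bootstrapped sums.
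{\em Int. J. Math. Math. Sci.} 2003, no.~45, 2835--2861.

\bibitem{CW} S.~Cs\"org\H{o} and W.~B.~Wu. Random graphs and the strong convergence of bootstrap means.
{\em Combin. Probab. Comput.} 9 (2000), 315--347.

\bibitem{Efron} B.~Efron. Bootstrap methods: another look at the jackknife.
{\em Ann. Statist.} 7 (1979), 1--26.

\bibitem{FN} D.~Kh.~Fuk and S.~V.~Nagaev.
Probability inequalities for sums of independent random variables.
{\em Theory Probab. Appl.} 16 (1971), 643--660.

\bibitem{Harris} T.~E.~Harris.
A lower bound for the critical probability in a certain percolation process.
{\em Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{HMS} P.~Hitczenko and S.~Montgomery-Smith.
Measuring the magnitude of sums of independent random variables.
{\em Ann. Probab.} 29 (2001), 447--466.

\bibitem{HT} T.-C.~Hu and R.~L.~Taylor.
On the strong law for arrays and for the bootstrap mean and variance.
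{\em Int. J. Math. Math. Sci.} 20 (1997), 375--382.

\bibitem{Latala} R.~Lata{\l}a. Estimation of moments of sums of independent real random variables.
{\em Ann. Probab.} 25 (1997), 1502--1513.

\bibitem{LRA} D.~Li, A.~Rosalsky and S.~E.~Ahmed.
Complete convergence of bootstrapped means and moments of the supremum of normed bootstrapped sums.
{\em Stochastic Anal. Appl.} 17 (1999), 799--814.

\bibitem{Mikosch} T.~Mikosch. Almost sure convergence of bootstrapped means and $U$-statistics.
{\em J. Statist. Plann. Inference} 41 (1994), 1--19.

\bibitem{OC} M.~Olvera-Cravioto. Asymptotics for weighted random sums.
{\em Adv. Appl. Probab.} 44 (2012), 1142--1172.

\end{thebibliography}

\end{document}
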